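\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\calB}{{\mathcal B}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\grM}{{\mathfrak M}}
\newcommand{\grN}{{\mathfrak N}}
\newcommand{\grP}{{\mathfrak P}}
\newcommand{\grS}{{\mathfrak S}}
\newcommand{\grp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Two squares, two cubes and two sixth powers]{On Waring's problem: an elementary approach to two squares, two cubes and two sixth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11D85, 11P55}
\keywords{Waring's problem, Hardy-Littlewood method, exceptional sets}

\begin{abstract}
We give a short proof of Wooley's theorem on the exceptions to the asymptotic formula for sums of two squares, two cubes and two sixth powers. It yields the sharper bound $O((\log X)^{2+\eps})$ of L\"u and Mu for the number of exceptions up to $X$, and uses only elementary arithmetic and classical estimates for exponential sums.
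\end{abstract}
\maketitle

\section{Introduction}
For sums of two squares, two cubes and two sixth powers, the reciprocals of the exponents add up to exactly $2$. Even square-root cancellation on the minor arcs therefore just fails to give an asymptotic formula. Wooley \cite{Woo} showed that the expected formula nevertheless holds for all but $O((\log X)^{3+\eps})$ of the integers up to $X$. In this note we give a simpler proof.

Write $R(n)$ for the number of solutions in natural numbers of
$$x_1^2+x_2^2+x_3^3+x_4^3+x_5^6+x_6^6=n.$$
With $e(z)=e^{2\pi iz}$ and $S_k(q,a)=\sum_{r=1}^qe(ar^k/q)$, put
$$A(q;n)=\sum_{\substack{a=1\\ (a,q)=1}}^qq^{-6}S_2(q,a)^2S_3(q,a)^2S_6(q,a)^2e(-na/q),$$
and let
$$\grS(n)=\sum_{q=1}^\infty A(q;n),\qquad C=\tfrac{27}{32}\sqrt[3]{2}\,\Gamma(\tfrac43)^6.$$
Following \cite{Woo}, call $\psi(t)$ \emph{sedately increasing} if it increases monotonically to infinity and is at most a constant times a sufficiently small power of $t$. The condition $\psi(t)\ll t^{1/6000}$ suffices here. Let $E(X;\psi)$ count the natural numbers $n\le X$ for which
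\begin{equation}\label{exc}
|R(n)-C\grS(n)n|>n\psi(n)^{-1}.
\end{equation}

\begin{theorem}\label{main}
Every sedately increasing function $\psi$ satisfies
$$E(X;\psi)\ll\psi(X)^2(\log X)^2.$$
\end{theorem}

This contains \cite[Theorem 1.1]{Woo}, in which the logarithm has exponent $3$. The exponent $2$ is due to L\"u and Mu \cite{LM}, so our contribution lies in the proof. (We know \cite{LM} only through its abstract, and make the detailed comparison with \cite{Woo}.)

We keep Wooley's framework, in which one forms an exponential sum over the exceptional set and applies Cauchy's inequality against a mean value of two cubic and four sextic Weyl sums. There are two simplifications. First, that mean value has to be estimated without losing a factor $X^\eps$. For this, \cite{Woo} invokes Heath-Brown's theorem on rational points on cubic surfaces \cite{HB}, and also the paucity theorem for sums of two sixth powers due to Greaves, Skinner and Wooley, and Hooley (see \cite{SW}). We replace both by one elementary estimate, Lemma \ref{average}. Second, one application of the Fej\'er kernel, Lemma \ref{arcs}, serves on all the minor arcs. It takes the place of the two pruning lemmas and two families of auxiliary integrals in \cite{Woo}. We also dispense with the sharp major arc approximation to the cubic Weyl sum, which depends on Weil's bound.

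Several older ideas enter. That a value of a binary form has few representations when its smooth part is small goes back to Erd\H os and Mahler \cite{EM}; see also \cite{Erd39,Ste}. Sorting polynomial values by their smooth parts is a method of Erd\H os \cite{Erd52}, which we combine with Rankin's trick. Lemma \ref{arcs} is a simple relative of Br\"udern's pruning lemma \cite{Bru}, and Fej\'er majorants are familiar from Bourgain \cite{Bou}. Applying Cauchy's inequality just once, so that the fourth power of the quadratic sum appears, follows Zhao \cite{Zha}.

Statements involving $\eps$ are asserted for all $\eps>0$, and implied constants depend at most on $\eps$ and $\psi$. We write $\|\beta\|$ for the distance from $\beta$ to the nearest integer, and $p$ always denotes a prime. We often use the following consequence of the divisor bound: when $k\in\{3,6\}$ and $m\ne0$, the equation $x^k-y^k=m$ has $O(|m|^\eps)$ solutions in natural numbers.

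\section{Preliminary reductions}
Let $X$ be large, and put $\delta=1/3000$ and $W=X^{1/40}$. Define
$$f_k(\alpha)=\sum_{1\le x\le X^{1/k}}e(\alpha x^k)\quad\text{and}\quad F=f_2^2f_3^2f_6^2,$$
so that $R(n)=\int_0^1F(\alpha)e(-n\alpha)\dd\alpha$ for $n\le X$. Let $\grP$ consist of those $\alpha\in[0,1)$ with $|\alpha-a/q|\le W/X$ for some coprime $a$ and $q$ with $1\le q\le W$, and let $\grp=[0,1)\setminus\grP$. The treatment of the major arcs is standard.

\begin{lemma}\label{major}
For $1\le n\le X$, one has
$$\int_\grP F(\alpha)e(-n\alpha)\dd\alpha=C\grS(n)n+O(X^{1-\delta}).$$
\end{lemma}

\begin{proof}
Put $v_k(\beta)=\int_0^Xk^{-1}t^{1/k-1}e(\beta t)\dd t$ and $V=v_2^2v_3^2v_6^2$. By \cite[Theorems 7.2 and 7.3]{Vau},
$$f_k(a/q+\beta)=q^{-1}S_k(q,a)v_k(\beta)+O(q(1+X|\beta|))$$
and $v_k(\beta)\ll X^{1/k}(1+X|\beta|)^{-1/k}$. The arcs forming $\grP$ are disjoint and have total measure $O(W^3/X)$, so the integral in question is
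\begin{equation}\label{product}
\sum_{q\le W}A(q;n)\int_{-W/X}^{W/X}V(\beta)e(-n\beta)\dd\beta+O(W^5X^{5/6}).
\end{equation}
Since $V(\beta)\ll X^2(1+X|\beta|)^{-2}$, extending the last integral to the real line changes it by $O(X/W)$. By Fourier inversion and the beta integral, the completed integral is $\Gamma(\frac32)^2\Gamma(\frac43)^2\Gamma(\frac76)^2n$. The reflection and duplication formulae show that this equals $Cn$.

For $(a,q)=1$ one has $S_k(q,a)\ll q^{1-1/k}$, and $S_k(q,a)\ll q^{1/2}$ if $q$ is prime \cite[Theorem 4.2 and Lemma 4.3]{Vau}. Hence $A(q;n)\ll q^{-1}$ and $A(p;n)\ll p^{-2}$. As $A(q;n)$ is multiplicative in $q$,
$$\sum_{q=1}^\infty q^{1/4}|A(q;n)|=\prod_p\bigl(1+O(p^{-3/2})\bigr)\ll1.$$
Thus $\grS(n)\ll1$, and the sum in \eqref{product} is $\grS(n)+O(W^{-1/4})$. The lemma follows.
\end{proof}

Let $\calZ$ be the set of integers in $(X/2,X]$ satisfying \eqref{exc}, and let $Z$ be its cardinality. Since $\psi(X)\ll X^{\delta/2}$, Lemma \ref{major} provides, for each $n\in\calZ$, a complex number $\eta_n$ of modulus $1$ with
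$$\eta_n\int_\grp F(\alpha)e(-n\alpha)\dd\alpha\ge\tfrac14X\psi(X)^{-1}.$$
Put $K(\alpha)=\sum_{n\in\calZ}\eta_ne(-n\alpha)$. Summation over $n$ gives
\begin{equation}\label{start}
ZX\psi(X)^{-1}\ll\int_\grp|FK|\dd\alpha.
\end{equation}

\section{Auxiliary mean values}
Write $P=X^{1/6}$. Call a pair of natural numbers \emph{generic} if their ratio is not of the form $u/v$ with integers $1\le u,v\le P^{1/5}$. Let $r(m)$ be the number of generic pairs with
$$x_1^3-x_2^3=m\quad\text{and}\quad x_1,x_2\le P^2.$$
Then $r(m)=0$ unless $0<|m|\le P^6$, and $r(-m)=r(m)\ll P^\eps$.

A natural number is \emph{$z$-smooth} if none of its prime factors exceeds $z$. For each integer $s\ge2$, let $\calB_s$ be the set of integers having a $P^{1/s}$-smooth divisor greater than $P^{1/15}$.

\begin{lemma}\label{point}
If $m\notin\calB_s$, then $r(m)\le6^{6s}$.
\end{lemma}

\begin{proof}
We may suppose that $0<m\le P^6$. Write $m=bm'$, where $b$ is the largest $P^{1/s}$-smooth divisor of $m$. Then $b\le P^{1/15}$, and $m'$ has at most $6s$ prime factors, counted with multiplicity.

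Given a pair counted by $r(m)$, put $t=\gcd(x_1,x_2,m')$ and write $x_1=tu$, $x_2=tv$. Then $g=m'/t^3$ is an integer coprime to $v$, and $M=bg$ satisfies
$$M=u^3-v^3>u^2>P^{2/5}\ge b^6.$$
Hence $g>M^{5/6}$. Also $u\equiv\omega v\pmod g$ for some cube root of unity $\omega$ modulo $g$. There are at most $2^{6s}$ choices for $t$, and for each of them at most $3^{6s}$ choices for $\omega$. It therefore suffices to show that $t$ and $\omega$ determine the pair.

If $(tu',tv')$ gives the same $t$ and $\omega$, then $g$ divides
$$uv'-u'v=(u-v)v'-(u'-v')v.$$
Now $u-v$ and $u'-v'$ lie in $(0,M^{1/3}]$, while $v$ and $v'$ lie in $(0,M^{1/2}]$. Both products on the right thus lie in $(0,g)$, and so $uv'=u'v$. Since $u^3-v^3=u'^3-v'^3\ne0$, the pairs coincide.
\end{proof}

\begin{lemma}\label{average}
Uniformly in the integer $c$, one has
$$\sum_{1\le y\le P}r(y^6+c)\ll P.$$
\end{lemma}

\begin{proof}
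Let $N_s$ count the natural numbers $y\le P$ with $y^6+c\in\calB_s$, and put $S=\lfloor(\log P)/2400\rfloor$. We claim that
\begin{equation}\label{tail}
N_s\ll6^{-7s}P\qquad(2\le s\le S).
\end{equation}
Granted this, sort the $y$ by the least $s\in[2,S]$, if any, with $y^6+c\notin\calB_s$. Since $6^{-7S}\ll P^{-1/200}$, Lemma \ref{point} gives
$$\sum_{1\le y\le P}r(y^6+c)\ll P+\sum_{s=3}^S6^{6s}N_{s-1}+P^\eps N_S\ll P.$$

To prove \eqref{tail}, let $\rho(d)$ be the proportion of residues $y$ modulo $d$ with $d\mid y^6+c$. This function is multiplicative, and
\begin{equation}\label{local}
\rho(p^j)\le6p^{-\lceil j/6\rceil}.
\end{equation}
Indeed, if $p^j\mid c$, then $y$ must be divisible by $p^{\lceil j/6\rceil}$. Otherwise a solution requires $p^{6i}\,\|\,c$ and $p^i\,\|\,y$ for some $i<j/6$. A unit has at most six sixth roots modulo a prime power, so $y/p^i$ lies in at most six classes modulo $p^{j-6i}$. Thus $\rho(p^j)\le6p^{-(j-5i)}$, where $j-5i>j/6$.

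Put $z=P^{1/s}$ and $\sigma=200/\log z\le1/12$. Let $J$ be the positive multiplicative function with $J(p^j)=p^{j\sigma}(1-p^{-\sigma})$ for $j\ge1$. If $y^6+c\in\calB_s$, then its least $z$-smooth divisor $b$ exceeding $P^{1/15}$ satisfies $b\le zP^{1/15}\le P$, and
$$\sum_{d\mid b}J(d)=b^\sigma>\exp(40s/3)>6^{7s}.$$
Each $d\le P$ divides $y^6+c$ for at most $2P\rho(d)$ natural numbers $y\le P$. Summing over $y$, we obtain
$$6^{7s}N_s\le2P\sum_{d\ z\text{-smooth}}J(d)\rho(d)\le2P\exp\Bigl(\sum_{p\le z}\sum_{j\ge1}J(p^j)\rho(p^j)\Bigr).$$
Here $1-p^{-\sigma}\le\sigma\log p$, $6\sigma\le\frac12$ and $p^\sigma\ll1$. By \eqref{local} and Mertens' estimate, the double sum is therefore
$$\ll\sigma\sum_{p\le z}\log p\sum_{i\ge1}p^{(6\sigma-1)i}\ll\sigma\sum_{p\le z}\frac{\log p}{p}\ll1.$$
This proves \eqref{tail}.
\end{proof}

We can now recover the order of magnitude in \cite[Lemma 3.1]{Woo}. As there, Hua's lemma disposes of a sparse family of solutions.

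\begin{lemma}\label{mean}
One has
$$\int_0^1|f_3^2f_6^4|\dd\alpha\ll X^{2/3}.$$
\end{lemma}

\begin{proof}
We must show that there are $O(P^4)$ solutions of
$$x_1^3-x_2^3=y_1^6+y_2^6-y_3^6-y_4^6$$
in natural numbers $x_i\le P^2$ and $y_j\le P$. For those with $(x_1,x_2)$ generic, fix $y_2,y_3,y_4$ and apply Lemma \ref{average}.

Next fix a reduced fraction $u/v\ne1$ with $u,v\le P^{1/5}$. Hua's lemma \cite[Lemma 2.5]{Vau} gives $\int_0^1|f_6|^8\dd\alpha\ll P^{5+\eps}$. By Cauchy's inequality and orthogonality, the number of solutions with $x_1/x_2=u/v$ is thus at most
$$\int_0^1\Bigl|\sum_{1\le t\le P^2}e(\alpha(u^3-v^3)t^3)\Bigr|\,|f_6(\alpha)|^4\dd\alpha\ll P^{7/2+\eps}.$$
There are at most $P^{2/5}$ such fractions, so their total contribution is $O(P^4)$.

For the solutions with $x_1=x_2$, it suffices to show that the equation
$$(y_3^2)^3-(y_2^2)^3=y_1^6-y_4^6$$
has $O(P^2)$ solutions. For those with $(y_3^2,y_2^2)$ generic, fix $y_4$ and apply Lemma \ref{average} again. At most $P^2$ solutions have $y_2=y_3$. There remain at most $P^{7/5}$ pairs $(y_2,y_3)$, and by the divisor bound each admits $O(P^\eps)$ pairs $(y_1,y_4)$.
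\end{proof}

For $Q>0$, let $\grM(Q)$ be the set of $\alpha\in[0,1)$ such that $\|q\alpha\|\le Q/X$ for some natural number $q\le Q$.

\begin{lemma}\label{arcs}
For $1\le Q\le X^{1/2}$, one has
$$\frac XQ\int_{\grM(Q)}|f_3K|^2\dd\alpha\ll QX^{1/3}Z+X^{2/3+\eps}Z^2.$$
The same holds with both $K$ and $Z$ replaced by $1$.
\end{lemma}

\begin{proof}
Put $N=\lfloor X/(2Q)\rfloor$. The Fej\'er kernel
$$\Phi(\beta)=\frac1N\Bigl|\sum_{l=1}^Ne(l\beta)\Bigr|^2=\sum_{|l|<N}\Bigl(1-\frac{|l|}N\Bigr)e(l\beta)$$
is non-negative, and is $\gg X/Q$ when $\|\beta\|\le Q/X$. It therefore suffices to bound
$$\sum_{1\le q\le Q}\int_0^1\Phi(q\alpha)|f_3(\alpha)K(\alpha)|^2\dd\alpha.$$
By orthogonality, this is at most the number of choices of $q\le Q$, $x_1,x_2\le X^{1/3}$ and $n_1,n_2\in\calZ$ for which $q$ divides
$$h=x_1^3-x_2^3-n_1+n_2.$$
By the divisor bound, $O(X^{2/3+\eps}Z^2)$ choices have $h\ne0$. Of those with $h=0$, at most $QX^{1/3}Z$ have $n_1=n_2$, and $O(QX^\eps Z^2)$ have $n_1\ne n_2$. This proves the first assertion. For the second, replace $\calZ$ by a one-element set in the same argument.
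\end{proof}

\section{The minor arc analysis}
In this section $Q$ runs over those numbers $2^{-j}X^{1/2}$ $(j=0,1,\dots)$ that are at least $1$. By Dirichlet's theorem, the sets $\grN(Q)=\grM(Q)\setminus\grM(Q/2)$ partition $[0,1)$.

We need two pointwise bounds. The classical estimate for quadratic Weyl sums (see \cite[Theorem 4]{Vau09}) states that
$$f_2(\alpha)\ll X^{1/2}(q+X|q\alpha-a|)^{-1/2}$$
whenever $(a,q)=1$, $1\le q\le X^{1/2}$ and $|q\alpha-a|\le X^{-1/2}$. Every $\alpha\in\grN(Q)$ has such an approximation, and $q+X|q\alpha-a|>Q/2$ because $\alpha\notin\grM(Q/2)$. Hence
\begin{equation}\label{quad}
|f_2(\alpha)|^2\ll X/Q\qquad(\alpha\in\grN(Q)).
\end{equation}
Similarly, every $\alpha\in\grp$ satisfies $|q\alpha-a|\le W/X$ for some coprime $a$ and $q$ with $W<q\le X/W$. Weyl's inequality \cite[Lemma 2.4]{Vau} then gives
\begin{equation}\label{weyl}
|f_6(\alpha)|^2\ll X^{1/3+\eps}(q^{-1}+X^{-1/6}+qX^{-1})^{1/16}\ll X^{1/3-4\delta}\qquad(\alpha\in\grp).
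\end{equation}

Put $Y=X^{1/3+3\delta}$. Let $\grp_1$ be the part of $\grp$ covered by the sets $\grN(Q)$ with $Q\le Y$, and let $\grp_2=\grp\setminus\grp_1$. From $|K|\le Z$, \eqref{quad}, \eqref{weyl} and the second assertion of Lemma \ref{arcs}, we obtain
\begin{equation}\label{low}
\int_{\grp_1}|FK|\dd\alpha\ll ZX^{1/3-4\delta}\sum_{Q\le Y}(QX^{1/3}+X^{2/3+\eps})\ll X^{1-\delta}Z.
\end{equation}
On $\grp_2$, the bound \eqref{quad} and the first assertion of that lemma give
\begin{align*}
\int_{\grp_2}|f_2^4f_3^2K^2|\dd\alpha&\ll\sum_{Q>Y}(X^{4/3}Z+Q^{-1}X^{5/3+\eps}Z^2)\\
&\ll X^{4/3}(Z\log X+X^{-2\delta}Z^2).
\end{align*}
By Cauchy's inequality and Lemma \ref{mean}, therefore,
\begin{align}
\int_{\grp_2}|FK|\dd\alpha&\le\Bigl(\int_0^1|f_3^2f_6^4|\dd\alpha\Bigr)^{1/2}\Bigl(\int_{\grp_2}|f_2^4f_3^2K^2|\dd\alpha\Bigr)^{1/2}\notag\\
&\ll X(Z\log X)^{1/2}+X^{1-\delta}Z.\label{high}
\end{align}

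Inserting \eqref{low} and \eqref{high} into \eqref{start}, we find that
$$Z\psi(X)^{-1}\ll(Z\log X)^{1/2}+X^{-\delta}Z.$$
Since $\psi(X)\ll X^{\delta/2}$, the last term can be absorbed on the left when $X$ is large. Thus $(X/2,X]$ contains $O(\psi(X)^2\log X)$ integers satisfying \eqref{exc}. Apart from $O(1)$ small integers, $[1,X]$ is covered by $O(\log X)$ intervals $(2^{-j-1}X,2^{-j}X]$ to which this bound applies. As $\psi$ is increasing, Theorem \ref{main} follows.

\end{document}
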